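\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\Forb{\mathcal F}
\newcommand\Nh{\widehat{\mathcal N}}
\newcommand\te{\tilde e}
\newcommand\tf{\tilde f}
\newcommand\step[1]{\medskip\noindent\emph{#1}}

\title{From concave-round graphs to all claw-free circular-arc graphs:\\ the complete list of minimal obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Concave-round graphs are claw-free circular-arc graphs, and Safe determined their minimal forbidden induced subgraphs. We extend his characterization to the class of all claw-free circular-arc graphs. The list is explicit and complete: besides the claw and the co-bipartite graphs of Trotter and Moore, it has three infinite families and six further graphs. In particular, we obtain the minimal non-circular-arc graphs among quasi-line graphs and among graphs with independence number two. The proof unfolds the complement of the graph along a shortest odd cycle into a periodic bipartite graph. We close by deriving the characterization of concave-round graphs from our results.
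\end{abstract}

\section{Introduction}

A \emph{circular-arc graph} is the intersection graph of finitely many arcs of a circle; it is \emph{proper} if the arcs can be chosen so that none properly contains another. A graph is \emph{concave-round}~\cite{BHY} if, in some circular order of its vertices, all closed neighborhoods are intervals. Tucker~\cite{T71} showed that concave-round graphs lie between proper circular-arc graphs and circular-arc graphs. He also found the minimal forbidden induced subgraphs for proper circular-arc graphs~\cite{T74}, and Safe~\cite{S1} found those for concave-round graphs. Both lists include the claw. Thus there is a chain of strict inclusions
\[ \text{proper circular-arc}\ \subset\ \text{concave-round}\ \subset\ \text{claw-free circular-arc}. \]

Listing the minimal non-circular-arc graphs is an old problem; see the survey~\cite{DGS}. Francis, Hell, and Stacho~\cite{FHS} characterized circular-arc graphs by forbidden structures of a different kind. Explicit lists are known within co-bipartite graphs, by Trotter and Moore~\cite{TM}, and within claw-free chordal graphs and some other classes, by Bonomo, Dur\'an, Grippo, and Safe~\cite{BDGS}. Cao and Krawczyk settled chordal graphs~\cite{CK3} and announced the $C_4$-free case~\cite{CK2}. Safe~\cite{S2} characterized Helly circular-arc graphs among the graphs with no induced claw and no induced $5$-wheel. He pointed out there that, even within this class, no such characterization of circular-arc graphs was known.

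Our main result, Theorem~\ref{thm:main}, gives the minimal forbidden induced subgraphs for the largest class in the chain above. It needs no assumption on wheels or on the independence number, and its proof uses no computer search.

The idea is to lift the arcs of a model, together with their complements, to the real line. Disjointness of arcs then becomes containment of intervals. We construct the resulting infinite bipartite graph directly from a shortest odd cycle of the complement, without knowing a model. For a minimal counterexample, every obstruction in this bipartite graph must contain a copy of every vertex, and this leaves very few possibilities. Several ingredients are borrowed. The link between co-bipartite circular-arc graphs and interval containment is classical~\cite{TM,Sp}, and complementary arcs are also added in~\cite{FHS}. Our forcing relation is Gallai's~\cite{Ga}; for related uses in circular-arc graphs, see~\cite{FHH,FHS,HH}.

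Section~\ref{sec:defs} fixes the terminology. Section~\ref{sec:bip} develops the tools for bipartite graphs. Section~\ref{sec:main} states and proves the characterization. Section~\ref{sec:final} gives some consequences and returns to concave-round graphs.

\section{Basic definitions}\label{sec:defs}

We write $[k]=\{1,\dots,k\}$, with $[0]=\emptyset$.

\subsection*{Graphs}

Graphs are simple. They are finite, except that bipartite graphs may be countable and locally finite. The two sides of a bipartite graph are called \emph{even} and \emph{odd}. We write $u\sim v$ for adjacency, $N(v)$ and $N[v]$ for the open and closed neighborhoods, $\alpha(G)$ for the independence number, $\overline G$ for the complement, $+$ for disjoint union, and $G^*$ for $G+K_1$. A \emph{hole} is a chordless cycle of length at least \emph{five}.

We often identify edges, walks, and induced subgraphs with their vertex sets. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. A set is \emph{dominating} if every vertex outside it has a neighbor in it. A \emph{pendant path} with \emph{root} $r$ is a path from a vertex $r$ of degree at least $3$ to a leaf whose inner vertices have degree $2$.

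The \emph{claw} is $K_{1,3}$. Note that $\overline H$ is claw-free if and only if every triangle of $H$ is dominating. The \emph{$k$-wheel} is $C_k$ plus a vertex complete to it, and the \emph{bowtie} is $\overline{C_4^*}$. The \emph{net} is a triangle with a leaf attached to each vertex, and the \emph{tent} is its complement. Adding to the net a vertex adjacent only to one leaf gives the \emph{long net}. Adding instead a vertex adjacent exactly to the triangle gives the \emph{filled net}. The graph $\Theta_1$ is the cycle $0,1,\dots,7$ with the chord $04$, and $\Theta_2$ is the same cycle with the chords $04$ and $15$.

We call $H$ \emph{co-circular} if $\overline H$ is a circular-arc graph. A \emph{model} of $H$ assigns closed arcs to the vertices so that two vertices are adjacent exactly when their arcs are disjoint.

\subsection*{Independent edges}

Two edges of a bipartite graph are \emph{independent} if they are anticomplete. By a \emph{pair} we mean an ordered pair $(e,f)$ of independent edges. A \emph{step} turns a pair into another pair by replacing one of its edges by an edge sharing a vertex with it. Pairs joined by a sequence of steps are \emph{equivalent}, written $\approx$. We constantly use the following rule, in either coordinate: if $f$ and $f'$ lie in a connected subgraph anticomplete to $e$, then $(e,f)\approx(e,f')$.

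A pair is \emph{invertible} if $(e,f)\approx(f,e)$. The edges in a sequence of steps proving this form a connected subgraph. An \emph{orientation} chooses one of $e\prec f$ and $f\prec e$ for every two independent edges. It is \emph{coherent} if it is preserved by steps and there are no edges with $e\prec f\prec h\prec e$. Both conditions involve only three edges at a time.

\section{Containment bigraphs and unfoldings}\label{sec:bip}

Subsection~\ref{ssec:cont} collects facts about bipartite graphs, all essentially known. Subsection~\ref{ssec:unf} shows how to apply them to graphs that are not bipartite.

\subsection{Forbidden subgraphs for containment bigraphs}\label{ssec:cont}

We regard a family of sets as its bipartite incidence graph. Put $A_j=[2j+1]$ and $B_j=[2j-2]\cup\{2j,2j+2\}$. The \emph{Trotter--Moore graphs} are the cycles $C_{2k}$ with $k\ge3$ and the following families, where $i\ge1$:
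\begin{align*}
\mathcal T_i&:\ \{j,j+1\}\ (j\in[i+2]),\ \ \{2,\dots,i+2,i+4\},\ \ \{i+4\};\\
\mathcal W_i&:\ \{j,j+1\}\ (j\in[i+1]),\ \ \{1,\dots,i+1,i+3\},\ \ \{2,\dots,i+3\},\ \ \{i+3\};\\
\mathcal D_i&:\ \{j,j+1,i+4\}\ (j\in[i+1]),\ \ \{i+2\},\ \ \{i+3,i+4\},\ \ \{2,\dots,i+4\};\\
\mathcal M_i&:\ A_0,\dots,A_{i+1},\ \ B_1,\dots,B_{i+1},\ \ \{2,2i+3\};\\
\mathcal N_i&:\ A_0,\dots,A_{i},\ \ B_1,\dots,B_{i+1},\ \ \{2,2i+3\},\ \ \{2i+4\};\\
\mathcal G_1&:\ \{1,3,5\},\ \{1,2\},\ \{3,4\},\ \{5,6\};\\
\mathcal G_2&:\ \{1\},\ \{1,2,3,4\},\ \{2,4,5\},\ \{2,3,6\};\\
\mathcal G_3&:\ \{1,2\},\ \{3,4\},\ \{5\},\ \{1,2,3\},\ \{1,3,5\}.
\end{align*}

\begin{thm}[\cite{TM}]\label{thm:TM}
The minimal bipartite graphs that are not co-circular are exactly the Trotter--Moore graphs.
\end{thm}

A \emph{containment bigraph} is a bipartite graph whose even vertices can be given closed intervals, and whose odd vertices open intervals, so that an even vertex $u$ and an odd vertex $v$ are adjacent exactly when the interval of $u$ lies in that of $v$.

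\begin{lem}\label{lem:cont}
A containment bigraph has no hole and no invertible pair. If it is finite, it is co-circular.
\end{lem}
\begin{proof}
Let $l$ and $r$ denote left and right endpoints. In a hole, take an even vertex $u$ with least $l(u)$, and let its neighbors $v,v'$ satisfy $r(v)\le r(v')$. The other neighbor of $v$ is then adjacent to $v'$, which gives a chord.

Let $uv$ and $u'v'$ be independent, with $u,u'$ even and $l(u)\le l(u')$. Then $r(u)<r(v)\le r(u')<r(v')$, and hence $l(v)<l(u)\le l(v')<l(u')$. So the left endpoints of one edge precede those of the other. No step changes which edge comes first, so no pair is invertible.

Finally, extend all intervals by the same large amount at both ends, so that they have a common point. Replacing each odd interval by its complement in $\mathbb R\cup\{\infty\}$ gives a model.
\end{proof}

\begin{lem}\label{lem:gallai}
A bipartite graph without invertible pairs has a coherent orientation.
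\end{lem}
\begin{proof}
By compactness, we may assume that the graph is finite. Let $I$ be the graph on its edges in which adjacency means independence. Gallai~\cite{Ga} proved that $I$ has a transitive orientation unless some ordered edge of $I$ can be reversed by repeatedly replacing one end by a vertex nonadjacent to that end. Each such replacement amounts to one or two steps. So $I$ has a transitive orientation, and this is coherent.
\end{proof}

The next lemma is a version of the known two-coloring criteria of Cogis~\cite{Co} and of Hell and Huang~\cite{HH}. We need a form that involves no arbitrary choices.

\begin{lem}\label{lem:ferrers}
Let $\prec$ be a coherent orientation of a bipartite graph without holes. For each even vertex $u$, let $\Phi(u)$ consist of the neighbors of $u$ and of the odd vertices $v$ for which there are independent edges $e\ni u$ and $f\ni v$ with $f\prec e$.
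\begin{enumerate}[(i)]
\item For fixed even $u$ and odd $v$, all pairs $(e,f)$ with $u\in e$ and $v\in f$ are equivalent.
\item The sets $\Phi(u)$ are nested.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take pairs $(us,tv)$ and $(us',t'v)$. If $t\not\sim s'$, both are equivalent to $(us',tv)$. The case $t'\not\sim s$ is symmetric. Otherwise $u,s,t',v,t,s'$ is a hole.

(ii) We claim that if $v\in\Phi(u)$ and $h=u'v'$ is an edge with $u'$ even, then $v'\in\Phi(u)$ or $v\in\Phi(u')$. Suppose not. If $u\sim v$, then $uv$ and $h$ are independent, and either orientation gives a contradiction. So there are $e=us$ and $f=tv$ with $f\prec e$. If $u'\sim s$, then $f\prec u's$ and $v\in\Phi(u')$. If $t\sim v'$, then $tv'\prec e$ and $v'\in\Phi(u)$. Hence $h$ is independent of $e$ and $f$, and our supposition gives $e\prec h\prec f\prec e$. This proves the claim.

Now suppose that $v\in\Phi(u)\setminus\Phi(u')$ and $v'\in\Phi(u')\setminus\Phi(u)$. By the claim, $u'\not\sim v'$, so there are edges with $t'v'\prec u's'$. By (i), $s'\notin\Phi(t')$. The claim applied to $t'v'$ gives $v\in\Phi(t')$. Applied to this membership and the edge $u's'$, it gives $s'\in\Phi(t')$ or $v\in\Phi(u')$, a contradiction.
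\end{proof}

\subsection{Unfoldings of co-circular graphs}\label{ssec:unf}

An \emph{unfolding} of a graph $H$ is a bipartite graph $\Gamma$ with a map $\pi\colon V(\Gamma)\to V(H)$ and an automorphism $\tau$ exchanging the two sides, such that:
\begin{itemize}
\item each \emph{fiber} $\pi^{-1}(v)$ is one infinite orbit of $\tau$;
\item $\pi$ maps each neighborhood $N(u)$ bijectively onto $N(\pi u)$;
\item every $4$-cycle of $H$ lifts to a closed walk.
\end{itemize}
The second condition makes the lift of a walk unique once its first vertex is chosen. If $W$ is a closed walk of $H$, its lift starting at $u$ ends at $\tau^{\omega(W)}u$ for an integer $\omega(W)$, the \emph{winding number} of $W$. This number is additive and has the parity of the length of $W$. The preimage of an induced subgraph of $H$ is an unfolding of that subgraph.

\begin{lem}\label{lem:unf}
If $H$ is $K_4$-free and co-circular, then each component of each unfolding $\Gamma$ of $H$ is a containment bigraph.
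\end{lem}
\begin{proof}
We may assume that $H$ is connected and has an edge. Take a model on $\mathbb R/\mathbb Z$. The arc of each vertex lifts to a sequence of closed intervals separated by open gaps. Let $\Gamma'$ be the containment bigraph of all these intervals and gaps. Let $\tau'$ send each interval to the next gap of the same vertex, and each gap to the next interval.

We check that $\Gamma'$ is an unfolding; only the last condition needs an argument. Let $u,p,v,q$ be a $4$-cycle of $H$. Each gap of $p$ contains one interval of $u$ and one of $v$. If these lay in different gaps of $q$, an interval of $q$ would lie between them. The four arcs would then be pairwise disjoint, giving a $K_4$. So the lift is closed. Let $\omega'$ be the winding number for $\Gamma'$.

In a bipartite graph without holes, every closed walk can be split, at repeated vertices and along chords, into closed walks of length at most $4$. So its image under a homomorphism to $H$ has winding number $0$ in every unfolding. Since $\Gamma'$ has no hole, $\omega'(W)=0$ implies $\omega(W)=0$.

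Conversely, let $\omega(W)=0$. If $H$ is bipartite, it has no hole by Theorem~\ref{thm:TM}, so $\omega'(W)=0$. Otherwise, take an odd closed walk $W_0$ with the same first vertex. Traverse $W$ exactly $\omega'(W_0)$ times and then $W_0$ exactly $-\omega'(W)$ times, a negative number meaning backwards. The resulting walk has $\omega'=0$, and so $\omega'(W)\,\omega(W_0)=0$. As $\omega(W_0)$ is odd, $\omega'(W)=0$.

Thus the same walks lift to closed walks in $\Gamma$ and in $\Gamma'$. Lifting the walks that start at a fixed vertex therefore gives an isomorphism from any component of $\Gamma$ to a component of $\Gamma'$.
\end{proof}

A bipartite graph has an unfolding made of disjoint copies of itself. Hence Theorem~\ref{thm:TM} and Lemmas~\ref{lem:cont} and~\ref{lem:unf} show that a bipartite graph with an invertible pair contains an induced Trotter--Moore graph, and that no Trotter--Moore graph is a containment bigraph.

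\section{Forbidden subgraphs for claw-free circular-arc graphs}\label{sec:main}

We first recall the two characterizations that we extend. Their sporadic graphs are drawn in~\cite{S1}. We need only the following information about them. The graphs $\mathit{II}_j$ and $\mathit{III}_j$ are bipartite, and $\mathit{III}_1$ is the claw with each edge subdivided once. The graph $H_3$ is a triangle with two of its vertices joined by two further paths of length $3$. Each of $\overline{H_2}$, $\overline{H_3}$, $\overline{H_4}$, and $\overline{\mathit{III}_1}$ contains an induced $4$-wheel.

\begin{thm}[\cite{T74}]\label{thm:pca}
The minimal forbidden induced subgraphs for proper circular-arc graphs are net, tent$^*$, $\overline{H_2}$, $\overline{H_3}$, $\overline{H_4}$, $\overline{\mathit{III}_1}$, $C_k^*$ $(k\ge4)$, $\overline{C_{2k}}$ $(k\ge3)$, and $\overline{C_{2k+1}^*}$ $(k\ge1)$.
\end{thm}

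\begin{thm}[\cite{S1}]\label{thm:safe}
The minimal forbidden induced subgraphs for concave-round graphs are obtained from the preceding list by replacing $\overline{H_2}$ and $\overline{H_4}$ with $\overline{\mathit{II}_1}$, $\overline{\mathit{II}_2}$, $\overline{\mathit{III}_2}$, and $\overline{\mathit{III}_3}$.
\end{thm}

The graph $\mathcal N_i$ has two pendant paths of length $2$. Their roots are the adjacent vertices $2$ and $B_{i+1}$, and their leaves are $2i+3$ and $\{2i+4\}$. Let $\Nh_i$ be obtained by identifying these two leaves. It is a triangle-free graph on $4i+7$ vertices in which the two paths close up into a $5$-cycle. Let $\Forb$ consist of:
\begin{enumerate}[(a)]
\item net$^*$, tent$^*$, the long net, the filled net, and $C_k^*$ for $k\ge4$;
\item the complements of the Trotter--Moore graphs;
\item the complements of $\Theta_1$, of $\Theta_2$, of $C_{2k+1}+K_2$ for $k\ge2$, and of $\Nh_i$ for $i\ge1$.
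\end{enumerate}

\begin{thm}\label{thm:main}
A claw-free graph is a circular-arc graph if and only if it has no induced subgraph in $\Forb$. Moreover, the claw and the graphs in $\Forb$ are exactly the minimal forbidden induced subgraphs for the class of claw-free circular-arc graphs.
\end{thm}

The proof is completed in Subsection~\ref{ssec:proof}, after several lemmas.

\subsection{Graphs with independence number at least four}

\begin{lem}\label{lem:four}
A claw-free, $\Forb$-free graph $G$ with $\alpha(G)\ge4$ is a proper circular-arc graph.
\end{lem}
\begin{proof}
The graph $\overline{C_5^*}$ is the $5$-wheel, and $\overline{C_{2k+1}^*}$ contains a $4$-wheel for $k\ge3$. So, by Theorem~\ref{thm:pca}, it suffices to exclude the net, the $4$-wheel, and the $5$-wheel.

\step{The net.} Suppose that there is a net with triangle $a,b,c$ and corresponding leaves $x,y,z$. Let $v$ be another vertex. If $v$ is adjacent to no leaf, claw-freeness makes it complete or anticomplete to the triangle, giving a filled net or net$^*$. So $v$ is adjacent to some leaf, and not to all three.

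Next, $v\sim x$ implies $v\sim a$. Indeed, suppose that $v\sim x$ and $v\not\sim a$. If $v\sim y$, then $z$ is anticomplete to a chordless cycle, either $v,x,a,b$ or $v,x,a,b,y$. So $v\not\sim y$, and likewise $v\not\sim z$. Then $v\not\sim b,c$ by claw-freeness, and we have a long net.

The sets $N[x]\setminus N(z)$, $N[y]\setminus N(x)$, and $N[z]\setminus N(y)$ cover $V(G)$. We show that they are cliques, contrary to $\alpha(G)\ge4$. Let $u,v$ be nonadjacent vertices of the first set; both are adjacent to $a$. If neither is adjacent to $c$, there is a claw centered at $a$. If both are, there is one centered at $c$. So let $u\sim c$. Claw-freeness gives $u\not\sim y$ and $u\sim b$. Replacing $a$ by $u$ then gives a net for which $v$ contradicts the preceding paragraph.

\step{The wheels.} Let $D=c_0,c_1,\dots$ be a chordless cycle of length $4$ or $5$, let $h$ be complete to $D$, and let $S$ be an independent set of size $4$. Since $G$ has no $C_k^*$, every vertex outside $D$ has a neighbor on $D$. By claw-freeness, each such neighbor is adjacent to another one. So each vertex of $S$ has at least two neighbors on $D$, while each vertex of $D$ has at most two in $S$. Call $s\in S\setminus D$ a \emph{hat} if its neighbors on $D$ are just the ends of an edge. Two hats on the same edge would give a claw.

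If $|D|=4$, counting shows that $S$ consists of one hat $s_i$ on each edge $c_ic_{i+1}$. The vertex $h$ is adjacent to at least one of any two consecutive hats, and to at most two hats in all. So we may assume that it is adjacent exactly to $s_1$ and $s_3$. Then $h,c_1,c_2,s_3,s_0,s_2$ induce a net.

If $|D|=5$, no hat is adjacent to $h$, as this would give a claw centered at $h$. So no two hats have a common neighbor on $D$, and there are at most two hats. Counting now shows that $S\cap D=\emptyset$, that there are exactly two hats, and that the other two vertices of $S$ have three consecutive neighbors each. Moreover, each $c_i$ has two neighbors in $S$. Let the hats be $s$ on $c_1c_2$ and $s'$ on $c_3c_4$. Then some $t\in S$ has the neighbors $c_0,c_1,c_2$, and $c_2,s,t,c_3$ induce a claw.
\end{proof}

\subsection{Unfolding along a shortest odd cycle}

We now pass to complements. Call $H$ \emph{admissible} if it is $K_4$-free and not bipartite, it has no isolated vertex, and $\overline H$ is claw-free and $\Forb$-free. In particular, triangles of $H$ are dominating, and $H$ has no induced bowtie or $5$-wheel.

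Throughout this subsection, $H$ is admissible and $C=c_0,\dots,c_{g-1}$ is a shortest odd cycle of $H$, with indices modulo $g$. The neighbors of a vertex on $C$ form a set $\{c_{i-1},c_{i+1}\}$, $\{c_i\}$, or $\emptyset$. This follows from the choice of $C$ if $g\ge5$, and from $K_4$-freeness if $g=3$. Let $V_i$, $P_i$, and $Z$ be the respective classes of vertices. Thus $c_i\in V_i$. Put $N_i=N(c_i)=V_{i-1}\cup P_i\cup V_{i+1}$.

\begin{lem}\label{lem:frame}
\begin{enumerate}[(i)]
\item Every edge with no end in $Z$ joins, for some $i$, $V_i$ to $V_{i+1}$, or $P_i$ to $P_{i+1}$, or $P_i$ to $V_{i-2}\cup V_i\cup V_{i+2}$.
\item For each $z\in Z$ there is an $i$ with $N(z)\subseteq N_i$.
\item If $g=3$, then $Z=\emptyset$, $P_i$ is complete to $V_i$, and no vertex of $P_i$ has neighbors in both $V_{i-2}$ and $V_{i+2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g=3$. An edge inside $V_i$ gives a $K_4$, and one inside $P_i$ gives a bowtie; this proves (i). The first two assertions of (iii), and hence (ii), hold because triangles are dominating. If $p\in P_0$ has neighbors $v\in V_1$ and $v'\in V_2$, then $C\cup\{p,v,v'\}$ contains a $K_4$ or induces a $5$-wheel.

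Let $g\ge5$. Two vertices of $C$ divide it into an odd and an even segment. Suppose that $c_i\sim u\sim v\sim c_j$. This walk and the even segment form an odd closed walk, so the odd segment has length at most $3$. Thus $j-i$ is congruent to one of $\pm1,\pm3$. Since $g$ is odd and at least $5$, two of these four integers differ by $2$ modulo $g$ only if they differ by $2$. This gives (i), except for edges between $P_i$ and $P_{i+3}$. Such an edge would induce $C_6$ with $c_i,\dots,c_{i+3}$.

The set $Z$ is independent, since $H$ has no $C_g+K_2$. Suppose that two neighbors $p,q$ of $z\in Z$ have no common neighbor on $C$, and take any $c_i\sim p$ and $c_j\sim q$. By the choice of $C$, the even segment between $c_i$ and $c_j$ has length $2$ or $4$. Length $2$ gives an induced $C_6$, so the length is $4$ for every choice. If $g\ge7$, then $p$ and $q$ each have only one neighbor on $C$, and we get an induced $C_8$. If $g=5$, the classes of $p$ and $q$ are $P_k,P_{k+1}$ or $P_k,V_k$ for some $k$, and $C\cup\{p,z,q\}$ induces $\Theta_1$ or $\Theta_2$. Hence the sets $N(p)\cap C$, for $p\in N(z)$, intersect pairwise. As they have the form $\{c_k\}$ or $\{c_{k-1},c_{k+1}\}$ and $g\ge5$ is odd, they have a common element.
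\end{proof}

For each $z\in Z$, fix an index $i$ as in (ii) and put $z$ in a class $Z_i$. We define a graph $\Gamma$ by taking, for each \emph{integer} $i$, a new copy of each of the classes $V_i$, $P_i$, and $Z_i$. We keep the same names for the copies and say that their vertices have \emph{position} $i$. Two vertices of $\Gamma$ are adjacent if their originals are adjacent and their classes follow one of the patterns
\begin{equation}\label{eq:patterns}
V_iV_{i+1},\quad P_iP_{i+1},\quad P_iV_i,\quad P_iV_{i\pm2},\quad Z_iP_i,\quad Z_iV_{i\pm1}.
\end{equation}
One side of $\Gamma$ consists of the classes $V_i,Z_i,P_{i+1}$ with $i$ even. Let $\pi$ send each copy to its original, and let $\tau$ increase positions by $g$. The copies $c_i\in V_i$, $i\in\mathbb Z$, form a path, the \emph{axis}. The graph $\Gamma$ is connected, and we again write $N_i=N(c_i)$. By \emph{reflection} we mean reversing the direction of $C$.

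\begin{lem}\label{lem:gamma}
The graph $\Gamma$ is an unfolding of $H$.
\end{lem}
\begin{proof}
Each edge of $H$ follows exactly one of the patterns, so only the condition on $4$-cycles needs proof. Along the lift of a $4$-cycle, the position changes by a multiple of $2g$, and by at most $8$. So, if the lift is not closed, then $g=3$ and we may assume that the change is $6$. By Lemma~\ref{lem:frame}(iii), two consecutive increments of $2$ cannot meet in a class $P_i$. Up to a shift and the choice of the first vertex, the lift thus runs through $P_0,V_2,V_3,P_5,P_6$ or through $P_0,V_2,P_4,P_5,P_6$. In the first case the $4$-cycle spans a $K_4$, as $P_i$ is complete to $V_i$. In the second case, let $p_0,v,p_1,p_2$ be the $4$-cycle. Then $v$ is complete to the cycle $c_0,p_0,p_2,p_1,c_1$, which gives a $K_4$ or an induced $5$-wheel.
\end{proof}

For an edge $e$ of $\Gamma$, consider the indices $j$ such that $c_j$ has a neighbor in $e$. Up to a shift, they are as follows.
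\[
\begin{array}{c|ccccccc}
\text{classes of }e&P_0Z_0&P_0P_1&V_0P_0&V_0Z_{\pm1}&V_1V_2&P_0V_2&V_1P_3\\\hline
\text{indices}&0&0,1&-1,0,1&-1,1&0,1,2,3&0,1,3&0,2,3
\end{array}
\]
The \emph{span} of $e$ is the interval $\sigma(e)=[a(e),b(e)]$ from the least to the greatest of these indices. For a vertex $t$, let $\sigma(t)=[i-1,i+1]$ if $t\in V_i$, and $\sigma(t)=\{i\}$ if $t\in P_i\cup Z_i$. From the table and \eqref{eq:patterns} we read off:
\begin{enumerate}[(S1)]
\item If $t\in e$, then $\sigma(t)\subseteq\sigma(e)$.
\item If $b(e)+2\le a(f)$, then $e$ and $f$ are independent.
\item If $a(f)\le j<b(f)$, then $c_{j+1}$ or $c_{j+2}$ has a neighbor in $f$; likewise after reflection.
\end{enumerate}
For (S2), note that an edge with no end in a class $Z_i$ joins $N_j$ to $N_{j+1}$ for some $j$.

\begin{lem}\label{lem:bypass}
\begin{enumerate}[(i)]
\item Let $g\ge5$, and let $e$ have span $[a,b]$ with $b-a\le2$. Let $Q$ be a connected subgraph of $\Gamma$ all of whose translates $\tau^kQ$, $k\in\mathbb Z$, are anticomplete to $e$. Then $Q$ does not have neighbors in both $\{c_{a-2},c_{a-1}\}$ and $\{c_{b+1},c_{b+2}\}$.
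\item For any $g$, no independent edges $e,f$ satisfy $a(f)<a(e)$ and $b(e)<b(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $c_i$ and $c_j$ be such neighbors, in this order. Walk from $c_i$ through $Q$ to $c_j$, and then along the axis to $c_{i+g}$. The last part uses only indices strictly between $b$ and $a+g$. The projection is therefore an odd closed walk anticomplete to $\pi(e)$. It yields an induced $C_{2k+1}+K_2$ with $k\ge2$.

(ii) If $g\ge5$, apply (i) with $Q=f$, using (S2) and (S3). If $g=3$, then, up to a shift, $e$ joins $P_1$ to $P_2$ and $f$ meets $V_1\cup V_2$. So the edges are not independent.
\end{proof}

Write $e<f$ if $\sigma(e)\ne\sigma(f)$, $a(e)\le a(f)$, and $b(e)\le b(f)$. By (ii), each pair $(e,f)$ is \emph{positive} ($e<f$), \emph{negative} ($f<e$), or \emph{neutral} ($\sigma(e)=\sigma(f)$).

All positive pairs are equivalent. To see this, let $h^-$ and $h^+$ be edges of the axis far to the left and far to the right. If $b(e)<b(f)$, then $(e,f)\approx(e,h^+)\approx(h^-,h^+)$. If $a(e)<a(f)$, then $(e,f)\approx(h^-,f)\approx(h^-,h^+)$.

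\begin{lem}\label{lem:model}
If $\Gamma$ has no hole and no invertible pair, then $H$ is co-circular.
\end{lem}
\begin{proof}
Take a coherent orientation $\prec_0$ by Lemma~\ref{lem:gallai}. After reversing it if necessary, $e\prec_0f$ for all positive pairs. Its image $\prec_k$ under $\tau^k$ has the same properties. Let $\prec$ agree with these orientations on positive and negative pairs, and with $\prec_k$ on the neutral pairs $(e,f)$ with $kg\le a(e)<(k+1)g$. Then $\prec$ is invariant under $\tau$. Among any three edges, all neutral pairs have the same span, so on these edges $\prec$ agrees with a single $\prec_k$. Hence $\prec$ is coherent.

Define $\Phi$ as in Lemma~\ref{lem:ferrers}. By (S2), $\Phi(u)$ contains all odd vertices far to the left of $u$, and none far to the right. Let $O$ be the set of odd vertices of negative position. For $u$ even and $v$ odd, put
\[ x(u)=|\Phi(u)\setminus O|-|O\setminus\Phi(u)|,\qquad x(v)=\min\{x(u):v\in\Phi(u)\}-\tfrac12. \]
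The odd side consists of $n=|V(H)|$ orbits of $\tau^2$, so $x(\tau^2s)=x(s)+n$ for every vertex $s$. As the sets $\Phi(u)$ are nested, $v\in\Phi(u)$ if and only if $x(v)<x(u)$. By Lemma~\ref{lem:ferrers}(i) and invariance, $u\sim v$ if and only if both $v\in\Phi(u)$ and $\tau u\in\Phi(\tau v)$. Therefore
\begin{equation}\label{eq:model}
u\sim v\iff [x(u),x(\tau u)]\subseteq(x(v),x(\tau v)).
\end{equation}
For each edge $e$, the edges $e$ and $\tau e$ form a positive pair, because $\tau$ exchanges the sides and $H$ has no loops. Hence $\tau u\notin\Phi(u)$ and $\tau^{-1}u\in\Phi(u)$; that is, $x(u)<x(\tau u)<x(u)+n$. Give $\pi u$ the arc $[x(u),x(\tau u)]$ of $\mathbb R/n\mathbb Z$. The gaps between its lifts are the intervals $(x(v),x(\tau v))$ for the odd vertices $v$ of the same fiber. By \eqref{eq:model}, these arcs form a model of $H$.
\end{proof}

\subsection{Graphs with independence number at most three}

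The next lemma is the heart of the proof.

\begin{lem}\label{lem:key}
If $H$ is admissible and all its proper induced subgraphs are co-circular, then $H$ is co-circular.
\end{lem}
\begin{proof}
Applying Lemma~\ref{lem:unf} to the proper induced subgraphs of $H$ gives the first of three facts.

\step{Fact 1: A connected induced subgraph of $\Gamma$ that misses some fiber is a containment bigraph.}

\step{Fact 2: $\Gamma$ has no hole.} List the vertices of $N_0$, then $c_0$, and then, for $j=1,2,\dots$, the unlisted vertices of $N_j$ followed by those of $Z_j$. Every vertex $u$ after $c_0$ has all its earlier neighbors adjacent to one earlier vertex $c$. Indeed, by \eqref{eq:patterns} we can take $c=c_{j-1}$ if $u$ is listed with $N_j$, and $c=c_j$ if $u\in Z_j$.

If $\Gamma$ has a hole, some translate of it consists of listed vertices. Among the holes on listed vertices, choose $D$ whose last vertex $u$ is as early as possible, and take $c$ as above. Then $c\notin D$. If $c$ were not adjacent to all vertices of $D$ on the opposite side, it would form a hole with a part of $D-u$, contrary to the choice of $D$. So every vertex of $D$ is adjacent to $c$ or shares a neighbor with it. Hence $D$ misses the fiber of $c$, contradicting Fact~1.

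\step{Fact 3: If $x',x,y,y'$ is an induced path of $\Gamma$, no path from $x'$ to $y'$ has its interior anticomplete to $xy$.} A shortest such path would form a hole with $xy$.

\medskip
By Lemma~\ref{lem:model}, it remains to derive a contradiction from an invertible pair in $\Gamma$. A neutral pair with span $[a,a+3]$ would form a hole with $c_a$ and $c_{a+3}$, so the spans of neutral pairs have length at most $2$. If the invertible pair were equivalent only to neutral pairs, all edges involved would have the same span. They would then contain at most one vertex of the axis, contradicting Fact~1. So there is a \emph{bad sequence}: a sequence of $m\ge1$ steps from a positive to a negative pair in which all other pairs are neutral. Let $U$ be the set of vertices occurring in it.

The first step keeps an edge $e$ and replaces an edge $f=tw$ by an edge $e'$ containing $t$. Define $\te$, $\tf=\tilde t\tilde w$, and $\te'$ in the same way from the last step, read backwards. Reversing both the sequence and each pair exchanges the roles of $f$ and $\tf$. Let $J=[a,b]$ be the common span of $e$ and $\te$. If $m\ge2$, all edges of the sequence other than $f$ and $\tf$ have span $J$. If $m=1$, then $e=\te$ and $t=\tilde t$, and $e$ lies between $f$ and $\tf$ in the order $<$. In both cases, $\sigma(t)$ and $\sigma(\tilde t)$ lie in $J$.

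We have $b-a\le2$ even if $m=1$. Otherwise $c_a$, $e$, and $c_b$ form an induced path, and $f\cup\tf$ has neighbors $c_i,c_j$ with $i\le a$ and $j\ge b$, contradicting Fact~3. Moreover, $w$ is anticomplete to $e$, and so differs from $c_a$ and $c_b$; the same holds for $\tilde w$. It follows that $U$ contains no vertex of the axis, except possibly $c_{a+1}$ when $b=a+2$.

Let $X$ be the positive pair among $(e,f)$ and $(f,e)$, and define $\tilde X$ likewise. Within $U$, the pair $X$ is equivalent to the reverse of $\tilde X$. So Fact~1 yields:
\begin{equation}\tag{$*$}
\text{if $X\approx\tilde X$ within $U\cup A$, then $U\cup A$ meets every fiber.}
\end{equation}

Call $f$ \emph{inner} if $\sigma(f)\subset J$, and \emph{outer} otherwise. Call it \emph{right} if either $b(f)>b$, or $f$ is inner and $b(f)<b$. Define \emph{left} by reflection, and use the same words for $\tf$. By Lemma~\ref{lem:bypass}(ii), each of the two edges has exactly one direction. We have $X=(e,f)$ if $f$ is right outer or left inner, and $X=(f,e)$ otherwise.

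\step{Preparations for $g=3$.} Here we use Lemma~\ref{lem:frame}(iii) freely. Suppose first that $m=1$. If $t\in V_i$, then $e$ meets $P_i$ and is not anticomplete to $t$. So we may assume that $t\in P_0$. Then $e$ misses $V_0$, and up to reflection $J$ is $[0,1]$ or $[0,2]$. Say $\tf<e<f$; this forces $w\in V_2$. If $J=[0,2]$, let $v$ be the end of $e$ in $V_1$. Then $(vc_2,f)$ is a neutral pair with span $[0,3]$, which is impossible. If $J=[0,1]$, then $\tilde w\in P_{-1}\cup V_0\cup V_{-2}$. The class $V_0$ is excluded by the independence of $\tf$ and $e$, and $V_{-2}$ by $t\sim w$. So $t,w,\tilde w$ project to a triangle that does not dominate the end of $e$ in $P_0$.

Hence $m\ge2$. We may assume that $J=[0,1]$, and $f$ and $\tf$ are both outer. We claim that if $w$ lies in a class $V_i$, then the direction of $f$ can be switched. By reflection, let $t\in P_0$, $e'=ty'$, and $e=xy$ with $x\in P_0$. In $H$, no vertex is adjacent to both $t$ and $y'$: the resulting triangle would dominate $x$ and $y$, giving a bowtie. So $w\notin V_{-2}$. Also $w\notin V_0$, as $w\not\sim x$. Thus $w\in V_2$ and $f$ is right. The triangle $c_0,t,w$ of $H$ dominates $y$, so $\tau^{-1}w$ is adjacent to $y$, and it is not adjacent to $y'$. Replacing the first pair $(e,f)$ by $(y\,\tau^{-1}w,e')$ gives a bad sequence in which the new $f$ is left. Consequently, for $g=3$, we may assume that $f$ and $\tf$ have the same direction, or that both $w$ and $\tilde w$ lie in classes $P_i$.

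\medskip
Up to reflection and the exchange of $f$ and $\tf$, the following cases are exhaustive. Equal directions are covered by Cases~1--3, and two inner edges of opposite directions by Cases~3 and~7. Opposite directions with an outer edge are covered by Cases~4--6; here, if $m=1$, both edges are outer because $e$ lies between them.

\step{Case 1: $f$ and $\tf$ are right outer, and $a<b$.} Let $h=c_{b+1}c_{b+2}$. By (S3), and moving through $c_a$ in the middle, $X\approx(e,h)\approx(\te,h)\approx\tilde X$. This uses $A=\{c_a\}\cup h$ and misses the fiber of $c_b$, contradicting $(*)$.

\step{Case 2: $f$ and $\tf$ are right, $g\ge5$, and $b-a\le1$.} Let $A=\{c_a,\dots,c_{a+3}\}$ and $h=c_{a+2}c_{a+3}$. If $f$ is outer, then $X\approx(e,h)$ by (S3). If $f$ is inner, then $X\approx(f,h)$ through $c_b$. The same holds for $\tilde X$. All the first coordinates have a neighbor $c_a$, which is anticomplete to $h$. So $X\approx\tilde X$, and the fiber of $c_{a+4}$ is missed.

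\step{Case 3: $J=[-1,1]$, $f$ is right inner, and $\tf$ is not left outer.} Here $g\ge5$, and $f=pq$ with $p\in P_{-1}$ and $q\in Z_{-1}\cup P_0$. Let $x$ and $\tilde x$ be the ends of $e$ and $\te$ in $V_0$. We use $A=\{c_{-1},c_1,c_2\}$, so the fiber of $c_3$ is missed.

If $\tf$ is right inner, then $X\approx(f,c_1c_2)\approx(\tf,c_1c_2)\approx\tilde X$.

If $\tf$ has an end $r\in N_2$, then $r\not\sim p$, since otherwise $c_{-1},p,r,c_2,c_1,\tilde x$ is a hole. Hence $\tilde X\approx(\te,rc_2)\approx(f,rc_2)\approx X$.

Otherwise $\tf=r\tilde q$ with $r\in P_1\cup V_2$ and $\tilde q\in P_0\cup Z_1$. Any common neighbor $s$ of $p$ and $r$ is complete to $V_0$, since a nonneighbor $v\in V_0$ would give the hole $c_{-1},p,s,r,c_1,v$. As $q\not\sim x$ and $\tilde q\not\sim\tilde x$, we get $q\not\sim r$ and $\tilde q\not\sim p$. Hence
\[ \tilde X\approx(c_{-1}p,\tf)\approx(c_{-1}p,c_1r)\approx(f,c_1r)\approx X. \]

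\step{Case 4: $m=1$, $f$ is right outer, and $\tf$ is left outer.} Here $g\ge5$. Let $Q=f\cup\tf$. By (S3) and Lemma~\ref{lem:bypass}(i), some $\tau^kQ$ with $k\ne0$ is not anticomplete to $e$; by reflection, let $k>0$. The vertices of $\tau^kQ$ have position at least $a+3$, and those of position $a+3$ lie in $V_{a+3}$. The ends of $e$ have position at most $a+1$ or lie in $Z_{a+2}$. So some $v\in V_{a+3}$ is adjacent to an end $y\in P_{a+1}\cup Z_{a+2}$ of $e=xy$. Then $c_a,x,y,v$ is an induced path. Go left from $c_a$ along the axis, then through $Q$, and then along the axis to $c_{a+4}$ and on to $v$. This contradicts Fact~3.

\step{Case 5: $m\ge2$, $J=\{0\}$, $f$ is right, and $\tf$ is left.} Here $g\ge5$. All positions in $U$ lie in $[-2,2]$, so for $k\neq0$ the set $\tau^kU$ is anticomplete to every edge with span $J$. The first coordinates of the pairs in the sequence form a connected subgraph containing $e$. The second coordinates form a connected subgraph $Q$ containing $f$ and $\tf$. By Lemma~\ref{lem:bypass}(i), $Q$ is not anticomplete to $e$, so $U$ is connected. Let $A=\tau^{-1}U\cup\tau U\cup\{c_j:0<|j|<g\}$. Both $w$ and $\tau\tilde w$ have neighbors on the path $c_1,\dots,c_{g-1}$. Therefore
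\[ X\approx(e,\tau e)\approx(\tau^{-1}e,\tau e)\approx(\tau^{-1}e,\te)\approx\tilde X, \]
and the fiber of $c_0$ is missed.

\step{Case 6: $m\ge2$, $a<b$, $f$ is right outer, and $\tf$ is left.} If $g=3$, we have $J=[0,1]$, $w\in P_2$, and $\tilde w\in P_{-1}$. Write $\tilde X=(d',d)$, so that $d=\te$ if $\tf$ is outer and $d=\tf$ if it is inner.

We first show that $w^-=\tau^{-1}w$ is anticomplete to $d$. If $J=[-1,1]$, then $w$ has position at most $2$, so $w^-$ has position at most $-3$. The ends of $d$ have nonnegative position or lie in $Z_{-1}$, and the assertion follows. If $J=[0,1]$, the assertion can fail only if $d=\te=xy$ and $w^-\in P_{-1}\cup V_{-2}$ is adjacent to $x\in P_0$. Write $\te'=x'y'$ with $x'\in P_0$. Then $w^-\not\sim x'$, since otherwise $w^-,x,y,c_1,y',x'$ is a hole. So $(\tf,\te),(\te',\te),(\te',xw^-)$ is a bad sequence with two left outer edges, which Case~1 excludes.

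Let $h=c_{b+1}c_{b+2}$ and $h^-=\tau^{-1}e'$. Let $R$ consist of $h^-$, $w^-$, and the path $c_{b+1-g},\dots,c_{a-1}$. Then $R$ is connected by (S3), and it is anticomplete to $d$ and to $h$. We have
\[ \tilde X\approx(h^-,d)\approx(h^-,h)\approx(e,h)\approx X. \]
For the first equivalence, $d'$ reaches $R$ directly if $d'=\tf$, and through $c_a$ if $d'=\te$. For the second, $d\cup\te'\cup\{c_a\}\cup e'\cup f\cup h$ is connected, and it is anticomplete to $h^-$ by (S2). The third uses $R$ and $c_a$, and the fourth uses (S3). With $A=R\cup\{c_a\}\cup h$, the fiber of $c_b$ is missed.

\step{Case 7: $J=[0,1]$, $f$ is right inner, and $\tf$ is left inner.} Here $g\ge5$ and $U\subseteq Z_0\cup P_0\cup P_1\cup Z_1$. With $A=\{c_{-2},\dots,c_3\}$ we have
\[ X\approx(f,c_2c_3)\approx(c_{-2}c_{-1},c_2c_3)\approx(c_{-2}c_{-1},\tf)\approx\tilde X. \]
So $U\cup A$ has an invertible pair and contains an induced Trotter--Moore graph $F$. By Fact~1, $F$ meets every fiber. Hence $g=5$, and $H$ arises from $U\cup A$ by identifying $c_{-2}$ with $c_3$. Moreover, $F$ contains all of $U\cup A$ except possibly one of these two vertices. Thus, in $F$:
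\begin{itemize}
\item the adjacent vertices $c_0,c_1$ are roots of pendant paths, at least one of length $2$;
\item every edge has an end adjacent to $c_0$ or $c_1$, so no other vertex is the root of a pendant path of length $2$.
\end{itemize}
The graphs $C_{2k}$, $\mathcal W_i$, $\mathcal D_i$, $\mathcal M_i$, and $\mathcal G_1$ have no pendant path of length $2$. The graph $\mathcal T_i$ has three, with different roots. In $\mathcal G_2$, the roots of pendant paths are pairwise nonadjacent. In $\mathcal G_3$, the roots are $3$ and $\{1,3,5\}$, and the edge joining $2$ to $\{1,2\}$ has no end adjacent to them. So $F=\mathcal N_i$ for some $i$, and $\{c_0,c_1\}=\{2,B_{i+1}\}$. Each of these two vertices is the root of just one pendant path, which has length $2$. Hence $H=\Nh_i$, contrary to admissibility.
\end{proof}

\subsection{Proof of the characterization}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
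Suppose that $G$ is a smallest claw-free, $\Forb$-free graph that is not a circular-arc graph, and let $H=\overline G$. By Lemma~\ref{lem:four}, $H$ is $K_4$-free. By Theorem~\ref{thm:TM}, it is not bipartite. It has no isolated vertex, since a universal vertex can be added to any circular-arc graph. So $H$ is admissible, and Lemma~\ref{lem:key} gives a contradiction.

The graphs in $\Forb$ are claw-free. It remains to show that they are not circular-arc graphs and that none properly contains another.

\step{They are not circular-arc graphs.} For $C_k^*$, net$^*$, and tent$^*$, this holds because $C_k$, the net, and the tent are not interval graphs. In a representation of the net by arcs, the three leaves leave three gaps. The arc of a triangle vertex enters both gaps next to its leaf, so it contains that leaf, and it misses the third gap. This excludes the long net and the filled net.

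An arc meeting two disjoint arcs contains one of the two gaps between them. Hence $C_{2k+1}+K_2$ has no model. In a model of $\Theta_1$ or $\Theta_2$, each of the arcs $0,7,6,5$ contains a gap between the arcs $2$ and $3$. Consecutive ones contain different gaps, so $0$ and $5$ together cover both gaps. But a common point of the arcs $1$ and $4$ lies in a gap and belongs to neither $0$ nor $5$.

For $\Nh_i$, take copies of $\mathcal N_i$ indexed by $\mathbb Z$, and identify the leaf $2i+3$ of each copy with the leaf $\{2i+4\}$ of the next. This is an unfolding of $\Nh_i$ containing an induced $\mathcal N_i$. By Lemma~\ref{lem:unf}, $\Nh_i$ is not co-circular.

\step{They are minimal.} Proper induced subgraphs of $C_k^*$ are circular-arc graphs. The other four graphs in (a) are the only chordal members of $\Forb$, and all four have seven vertices. No graph in (a) lies in a graph in (b) or (c), since the latter have independence number $2$. The graphs in (b) are minimal by Theorem~\ref{thm:TM}. For (c) we argue with the complements. The assertion is clear for $C_{2k+1}+K_2$. The graphs $\Theta_1$ and $\Theta_2$ contain neither of the two smaller candidates, $C_6$ and $C_5+K_2$.

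The only hole of $\Nh_i$ is the $5$-cycle through the identified vertex. The only vertices anticomplete to it are $A_0$ and $2i+1$, which are nonadjacent. So $\Nh_i$ contains no $\Theta_1$, $\Theta_2$, or $C_{2k+1}+K_2$. It contains no $\Nh_j$ with $j<i$, since this would put $\mathcal N_j$ inside $\mathcal N_i$.

Suppose that $\Nh_i$ contains a Trotter--Moore graph $F$. If $F$ misses one of the three vertices of degree $2$ on the $5$-cycle, it is a proper induced subgraph of $\mathcal N_i$, which is impossible. Otherwise $F$ misses $2$ or $B_{i+1}$ and has a pendant path of length at least $3$. Then $F=\mathcal G_1$, centered at the other of these two vertices. Its two remaining leaves lie off the $5$-cycle, on the side of $\mathcal N_i$ opposite to the center, and are nonadjacent to the center. But there is only one such vertex, namely $A_0$ or $2i+1$.
\end{proof}

\section{Final remarks}\label{sec:final}

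A graph is \emph{quasi-line} if it has no induced $\overline{C_{2k+1}^*}$ for any $k\ge1$. Each of $\Theta_1$, $\Theta_2$, and $\Nh_i$ contains an induced $C_5^*$. So Theorem~\ref{thm:main} specializes as follows; part (ii) settles the case pointed out in~\cite{S2}.

\begin{cor}
The minimal non-circular-arc graphs are:
\begin{enumerate}[(i)]
\item among quasi-line graphs, those in \textup{(a)} and \textup{(b)};
\item among graphs with no induced claw or $5$-wheel, those in \textup{(a)} and \textup{(b)} together with $\overline{C_{2k+1}+K_2}$ for $k\ge3$;
\item among graphs with independence number at most $2$, those in \textup{(b)} and \textup{(c)}.
\end{enumerate}
\end{cor}

We have not used Theorem~\ref{thm:safe}. Its substantial half is that the listed graphs are the only obstructions, and this can now be recovered from our results.

\begin{cor}[\cite{S1}]
A graph $G$ with no induced subgraph from the list of Theorem~\ref{thm:safe} is concave-round.
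\end{cor}
\begin{proof}
The co-bipartite case is due to Tucker~\cite{T74}. It implies that each graph in (b) contains a graph from that list, and the same is evident for (a) and (c). So $G$ is a circular-arc graph by Theorem~\ref{thm:main}. If $\alpha(G)\ge4$, then $G$ is a proper circular-arc graph by Lemma~\ref{lem:four}, and hence concave-round.

Otherwise, we may assume that $H=\overline G$ is admissible. Every odd closed walk of $H$ is dominating, so $Z=\emptyset$ and $P_i$ is complete to $V_i$. Also, $H$ has no induced tent, and $\Gamma$ has no hole by Lemma~\ref{lem:unf}. Each side of $\Gamma$ has one class in each position. Let $N^+(u)$ and $N^-(u)$ be the sets of neighbors of $u$ in greater and in smaller positions. For $u,u'$ both in $V_0$ or both in $P_0$, we prove three assertions; their shifts and reflections follow.

\step{(1) If $u$ has a neighbor $s$ in position $2$, it is adjacent to every vertex $r$ in position $1$ on the opposite side.} Suppose that $u\not\sim r$. If $u\in V_0$, then $c_{-1},u,s,c_2,r,c_0$ is a hole. If $u\in P_0$, the odd cycle of $H$ obtained from $C$ by replacing $c_1,c_2$ with $u,s$ dominates $r$. So $r\sim s$ in $H$. This forces $g=3$, and then $C\cup\{u,s,r\}$ induces a tent.

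\step{(2) The sets $N^+(u)$ and $N^+(u')$ are nested.} Otherwise there are independent edges $us$ and $u's'$ with $s,s'$ in positive positions. By (1), they have the same span, and this span cannot have length $3$. So both join $P_0$ to $P_1$. With $c_0,c_{-1},c_{-2}$ they project to $\mathit{III}_1$ if $g\ge5$, and to $H_3$ if $g=3$.

\step{(3) There are no vertices $s\in N^-(u')\setminus N^-(u)$ and $s'\in N^+(u')\setminus N^+(u)$.} Suppose that there are. If $u\in P_0$, replace the path $c_{-1},c_0,c_1$ of $C$ by $c_{-1},s,u',s',c_1$. If $u\in V_0$ and $g\ge5$, replace $c_{-2},\dots,c_2$ by $c_{-2},s,u',s',c_2$. Either way, we get an odd closed walk that does not dominate $u$. Let $u\in V_0$ and $g=3$. Then $s\not\sim s'$ in $H$, or the triangle $s,u',s'$ would not dominate $u$. So $s,s'$ lie in $V_{-1},V_1$ or in $P_{-2},P_2$. Accordingly, $C\cup\{s,s',u\}$ or $C\cup\{s,s',u'\}$ induces a tent.

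\medskip
By (2) and (3), we can order each class, invariantly under $\tau$, so that $N^+$ increases and $N^-$ decreases. Concatenate the classes on the odd side by position. By (1), the neighborhood of each even vertex is an interval of this order. Reducing modulo $\tau^2$ gives a circular order of $V(H)$ in which all neighborhoods of $H$ are intervals. Their complements are the closed neighborhoods of $G$.
\end{proof}

Two questions are not settled here. First, Safe~\cite{S1} finds a minimal obstruction to concave-roundness in linear time, and we do not obtain such a bound for the graphs in $\Forb$. Second, we do not list the minimal non-circular-arc graphs that contain a claw. Lemma~\ref{lem:unf} does not use claw-freeness, so it applies to all graphs with independence number at most three, which seem the natural next case.

\end{document}
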